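\documentclass{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sk}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Hyp}{\mathbb{H}^2}

\title{Power sums and the center of the HOMFLY-PT skein algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Classification:} Primary 57K31. Secondary 57K20.}

\begin{document}

\begin{abstract}
We determine the center of the HOMFLY-PT skein algebra of any compact oriented surface over a field of characteristic zero, including at roots of unity. The center is a polynomial algebra, generated by peripheral skeins and by threadings of the power sums whose degree is a multiple of the order of the root of unity. The proof filters the skein algebra by crossing number and tests a central element against a knot that spirals many times along each curve appearing in it.
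\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The HOMFLY-PT skein algebra $\Sk(\Sigma)$ of an oriented surface $\Sigma$ is spanned by oriented links in $\Sigma\times I$, subject to the relations that define the HOMFLY-PT polynomial. Turaev computed it for the annulus \cite{Tur88} and showed in general that it quantizes Goldman's Lie algebra of loops \cite{Gol86,Tur91}. Przytycki proved that it is a free module \cite{Prz92}. Its multiplication is much less well understood. The main exception is the torus, for which Morton and Samuelson found a presentation and identified the algebra with a specialization of the elliptic Hall algebra \cite{MS17}.

The first thing one needs to know about an algebra in order to study its representations is its center. For the Goldman Lie algebra, Etingof proved the conjecture of Chas and Sullivan that the center is trivial for a closed surface \cite{Eti06}, and Kabiraj showed that for a surface with boundary it is spanned by the trivial and peripheral loops \cite{Kab16}.

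For the Kauffman bracket skein algebra the answer depends on the quantum parameter. Away from roots of unity the center is generated by peripheral curves \cite{PS19}. At roots of unity, Bonahon and Wong obtained many more central elements by threading Chebyshev polynomials along links \cite{BW16}. Frohman, Kania-Bartoszynska and L\^e then determined the whole center, as the main step in their proof of the unicity theorem \cite{FKL19}. In higher rank, Bonahon and Higgins constructed central elements of $SL_n$ skein algebras by threading, and conjectured that these generate the center for closed surfaces \cite{BH24}. See \cite{KW24} for the center in the case of $SL_3$ and punctured surfaces.

The goal of this paper is to solve the corresponding problem for $\Sk(\Sigma)$. To our knowledge, its center at a root of unity has not been computed for any surface of negative Euler characteristic. In the Kauffman bracket case one degenerates the algebra to a subalgebra of a quantum torus, and centrality can be read off from leading terms. In $\Sk(\Sigma)$ the two products of a pair of links have the same leading term, so we have to control the terms that come next.

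\subsection{Main results}

The algebra $\Sk(\Sigma)$ depends on two invertible parameters $v$ and $s$, and $z=s-s^{-1}$ is required to be invertible. Every nontrivial free homotopy class of oriented loops on $\Sigma$ can be written uniquely as $\beta^k$, with $\beta$ primitive and $k\geq1$. In Section \ref{power basis section} we define a skein $X(\beta^k)$ by threading the $k$-th power sum of Aiston and Morton along a knot in the class $\beta$. The curve $\beta$ is not assumed to be simple.

\begin{theorem}\label{intro main}(Theorem \ref{main theorem})
Let $\Sigma$ be a compact connected oriented surface, and let the ground ring be a field of characteristic zero. The center of $\Sk(\Sigma)$ is the polynomial algebra on the elements $X(\beta^k)$ for which $\beta$ is peripheral or $s^{2k}=1$. The algebra $\Sk(\Sigma)$ is a free module over its center $Z$, and for every ideal $\mathfrak a\subset Z$ the center of $\Sk(\Sigma)/\mathfrak a\Sk(\Sigma)$ is $Z/\mathfrak a$.
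\end{theorem}

There is no restriction on $v$ or on the order of $s$. For closed surfaces we obtain a quantum version of Etingof's theorem, together with the HOMFLY-PT counterpart of the conjecture of \cite{BH24}.

\begin{corollary}
Suppose that $\Sigma$ is closed. If $s$ is not a root of unity, then the center of $\Sk(\Sigma)$ consists of the scalars. If $s^2$ is a root of unity of order $N$, then the assignment
\begin{equation*}
\beta^k\mapsto X(\beta^{Nk})
\end{equation*}
is an isomorphism from the symmetric algebra on the nontrivial free homotopy classes of loops onto the center of $\Sk(\Sigma)$.
\end{corollary}

The theorem also shows that, unless $\Sigma$ is a sphere, a disk or an annulus, $\Sk(\Sigma)$ has infinite rank over its center at every root of unity. This is in contrast with the Kauffman bracket case.

That the listed elements are central is a consequence of a relation of Morton \cite{Mor02}. The same power sums at roots of unity were recently used by Kononov and Morozov to factor colored invariants of knots in $S^3$ \cite{KM26}. Our contribution is the converse. To prove it, we filter $\Sk(\Sigma)$ by crossing number, adapting the curve straightening method of Hass--Scott and de Graaf--Schrijver \cite{HS94,dGS97}. Given a skein outside the expected center, we then construct a knot whose commutator with it has a nonzero term of the largest possible crossing number. High powers of loops were used to separate the terms of a Goldman bracket by Chas and by Kabiraj \cite{Cha10,Kab16}. The additional feature we need is that the surviving term is already in minimal position, so that quantum corrections from the other terms cannot cancel it.

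\section{HOMFLY-PT skein algebras}

Throughout, $\Sigma$ is a compact connected oriented surface, possibly with boundary, and $\pi=\pi_1(\Sigma)$. Let $\R$ be a commutative ring with invertible elements $v$ and $s$ such that $z=s-s^{-1}$ is invertible. We write
\begin{equation*}
\delta=\frac{v^{-1}-v}{z},\qquad [k]=\frac{s^k-s^{-k}}{z}.
\end{equation*}
The universal choice of $\R$ is $\mathcal U=\mathbb Z[v^{\pm1},s^{\pm1},z^{-1}]$.

\subsection{The skein relations}

\begin{definition}
The \textit{HOMFLY-PT skein algebra} $\Sk(\Sigma)$ is the $\R$-module spanned by isotopy classes of framed oriented links in $\Sigma\times I$, including the empty link, modulo the following relations:
\begin{enumerate}
\item $L_+-L_-=zL_0$, where the three links differ in a ball by a positive crossing, a negative crossing, and their oriented smoothing;
\item removing a positive curl produces a factor $v^{-1}$;
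\item removing a split zero-framed unknot produces a factor $\delta$.
\end{enumerate}
The product is given by stacking in the $I$ direction.
\end{definition}

We represent links by diagrams on $\Sigma$ with the blackboard framing. A \textit{multiloop} is a finite multiset of nontrivial conjugacy classes of $\pi$. We use $\cup$ for the union of multisets. The multiloop of a link consists of the classes of those components which are not null-homotopic. Let $\mathcal U_0=\mathbb Z[v^{\pm1},z,\delta]\subset\mathcal U$.

\begin{theorem}\label{Przytycki}(\cite{Prz92})
Let $\R=\mathcal U$. One can choose for each multiloop $c$ a link $K_c$ in the homotopy class $c$ so that the $K_c$ form a basis of $\Sk(\Sigma)$. The expansion of a link in this basis is computed by a resolving tree, and so has coefficients in $\mathcal U_0$.
\end{theorem}

The theorem is usually stated for unframed links. The two versions are identified by multiplying each diagram by the appropriate power of $v$, determined by its writhe.

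\subsection{Power sums in the annulus}

The skein algebra of the annulus is commutative, and is a polynomial algebra on elements $A_k$ and $A_{-k}$ for $k\geq1$ \cite{Tur88}. Here $A_k$ is the closure of the $k$-strand braid $\sigma_1\cdots\sigma_{k-1}$, and $A_{-k}$ is obtained by reversing its orientation.

\begin{definition}(\cite{Ais96,Mor02})
The \textit{$k$-th power sum} $X_k$ is the sum of the closures of the $k$ braids
\begin{equation*}
\sigma_1\cdots\sigma_{i}\,\sigma_{i+1}^{-1}\cdots\sigma_{k-1}^{-1},\qquad 0\leq i\leq k-1.
\end{equation*}
To \textit{thread} $X_k$ along a framed oriented knot is to insert it as a pattern in a tubular neighborhood of the knot.
\end{definition}

Thus $X_k$ is a sum of $k$ knot diagrams, each of which has $k-1$ crossings and winds $k$ times. When $[k]$ is invertible, $P_k=X_k/[k]$ is the skein corresponding to the power sum symmetric function.

\begin{theorem}\label{Morton}(\cite{Mor02})
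Suppose that $X_k$ is threaded along a component $K$ of a link, and consider a crossing of $K$ with a strand of another component. The skeins in which this strand passes over and under $K$ differ by
\begin{equation*}
\pm z[k]^2D,
\end{equation*}
where $D$ is obtained by deleting the pattern $X_k$ and letting the strand traverse the framing annulus of $K$ along a crossingless spiral, which makes $k$ turns in the direction of $K$. The sign depends only on the direction in which the strand crosses $K$.
\end{theorem}

Morton proves this relation for $P_k$, with coefficient $\pm(s^k-s^{-k})$, after inverting the quantum integers. See also \cite{MS17}. The two directions of crossing are exchanged by turning the annulus over about its core, which fixes every $A_k$. Since $\Sk(\Sigma)$ is free over $\mathcal U$, the relation as stated holds over $\mathcal U$, and hence over every $\R$.

\section{The crossing filtration}

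In this section $\Sigma$ is either a torus with a flat metric, or a surface of negative Euler characteristic with a hyperbolic metric having geodesic boundary. We attach funnels to the boundary, which does not change the skein algebra.

Let $F_n\subset\Sk(\Sigma)$ be the span of the diagrams with at most $n$ crossings, with $F_{-1}=0$. Switching crossings in a diagram with $n$ crossings does not change it modulo $F_{n-1}$.

\subsection{Standard diagrams}

Let $c$ be a multiloop. Each member of $c$ is a power of an orientation of a primitive closed geodesic $\lambda$. On the torus we select one geodesic of each slope. Let $w_\lambda$ be the sum of the exponents $k$ of the members $\beta^k$ of $c$ that lie along $\lambda$, in either direction. We set
\begin{equation}\label{norm}
\|c\|=\sum w_\lambda w_{\lambda'}+\sum_{\beta^k\in c}(k-1).
\end{equation}
The first sum runs over all unordered pairs of branches meeting at a multiple point of the union of these geodesics, and $\lambda,\lambda'$ are the geodesics containing the two branches. Deleting members of $c$ does not increase $\|c\|$.

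Lift the geodesics to a link in $\Sigma\times I$. Along each $\lambda$, insert the product of the patterns $A_{\pm k}$ corresponding to the members of $c$ along $\lambda$. We call the resulting link $L_c$. It has diagrams with exactly $\|c\|$ crossings that lie arbitrarily close to the geodesics, and we call these \textit{standard diagrams}.

\subsection{Reduction to a standard diagram}

Let $D$ be a diagram with $n$ crossings. We say that $D$ \textit{reduces} to a diagram $D'$ if $D'$ has the same multiloop and at most $n$ crossings, and
\begin{equation*}
D\equiv v^a\delta^tD' \pmod{F_{n-1}},
\end{equation*}
where $t\geq0$ is the number of components that were lost, and $a=0$ if $D'$ has exactly $n$ crossings. This relation is transitive.

\begin{lemma}\label{disk}
Suppose that a disk meets $D$ in a tangle. Delete the closed components of the tangle, and replace its arcs by simple arcs with the same endpoints, any two of which cross at most once. Then $D$ reduces to the resulting diagram.
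\end{lemma}

\begin{proof}
Two of the new arcs cross only if their endpoints are linked, so the number of crossings does not increase. Switch crossings to make both tangles descending, for the same order of the arcs. They then differ only by split unknots and by framing. If the number of crossings has not dropped, then the components of the old tangle had no self-crossings, and the framings agree.
\end{proof}

\begin{proposition}\label{reduction}
Let $D$ be a diagram with $n$ crossings, with multiloop $c$, and with $t$ null-homotopic components. Then $\|c\|\leq n$. If $\|c\|<n$ then $D\in F_{n-1}$, and if $\|c\|=n$ then $D\equiv\delta^tL_c\pmod{F_{n-1}}$.
\end{proposition}

\begin{proof}
It suffices to show that $D$ reduces to a standard diagram of $L_c$. We do this in three steps, the first of which follows \cite{HS94,dGS97}.

\emph{Step 1.} Fix $\rho>0$ such that disks of radius $2\rho$ are embedded and convex. By \textit{straightening} in such a disk we mean applying Lemma \ref{disk} with geodesic chords, after arbitrarily small perturbations for general position. Take a sequence of diagrams to which $D$ reduces, whose lengths tend to the infimum among all such diagrams. Straightening removes any component of length at most $\rho$, so we may assume there are none.

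Consider subarcs of length at most $\rho$. The largest difference between the length of such a subarc and the distance between its ends tends to $0$ along the sequence. Otherwise straightening would produce a length below the infimum. By the Arzel\`a--Ascoli theorem, after passing to a subsequence each component converges to a closed geodesic, and its length converges as well. In particular no component is null-homotopic, since its lifts would subconverge, up to isometry, to a closed geodesic in the plane. We may therefore assume that $D$ is as close as we wish to its geodesics, both in position and in length. On the torus, different components may converge to distinct parallel geodesics. We treat these as distinct geodesics $\lambda$ for now.

\emph{Step 2.} The components along $\lambda$ lift to a diagram $E_\lambda$ in a thin neighborhood of the core of the annular cover associated to $\lambda$. Its length is less than $w_\lambda+1$ times the length of $\lambda$. Projection to the core does not increase length, so some fiber of the projection meets $E_\lambda$ transversely in at most $w_\lambda$ points. It must then meet it in exactly $w_\lambda$ points, and each component always crosses it in the same direction. Hence $E_\lambda$ is the closure of a tangle $T_\lambda$ with $w_\lambda$ arcs, all running from one end to the other.

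The thin annuli are immersed in $\Sigma$. Their sheets overlap in one small quadrilateral for each pair of branches in (\ref{norm}). At least $w_\lambda$ arcs traverse such a quadrilateral in one direction and at least $w_{\lambda'}$ in the other, so the two sheets have at least $w_\lambda w_{\lambda'}$ crossings there. Switch the crossings between sheets to agree with the link used to define $L_c$. The diagram now represents the satellite of that link with patterns $E_\lambda$. By an isotopy inside each solid torus, we move $T_\lambda$ into a small box away from the quadrilaterals. There are then exactly $w_\lambda w_{\lambda'}$ crossings in each quadrilateral, so this is a reduction.

\emph{Step 3.} Apply Lemma \ref{disk} in each box. Switch crossings so that the strands running in one direction lie above those running in the other, and slide the two families into concentric annuli. After further crossing changes, each family is the closure of a positive permutation braid.

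Any permutation can be carried to one of minimal length in its conjugacy class by conjugations by simple transpositions that never increase the length \cite{GP93}. Each such conjugation that changes the permutation is realized by sliding one crossing around the annulus and applying Lemma \ref{disk}. A permutation of minimal length is a product of distinct simple transpositions, and the closure of its braid is the product of the $A_{\pm k}$ over its cycles.

We have arrived at a standard diagram. On the torus, we finish by switching crossings so that the geodesics lie in separate layers and translating parallel geodesics to the selected one.
\end{proof}

\begin{corollary}\label{L basis}
The links $L_c$ form a basis of $\Sk(\Sigma)$, and those with $\|c\|\leq n$ form a basis of $F_n$.
\end{corollary}

\begin{proof}
The spanning statements follow from Proposition \ref{reduction} by induction on $n$. It remains to prove independence, and it suffices to do so for $\R=\mathcal U$. Setting $v=1$ and then $z=0$ defines a ring homomorphism $\mathcal U_0\to\mathbb Z$. By Theorem \ref{Przytycki} and the skein relations, the coefficients of two homotopic links in the basis $K_c$ have the same images in $\mathbb Z$. For a finite set $S$ of multiloops, the $S\times S$ matrix of coefficients of the $L_c$ in the $K_{c'}$ therefore maps to the identity matrix. Its determinant is nonzero, so the $L_c$ are independent.
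\end{proof}

\subsection{The power sum basis}\label{power basis section}

From now on, $\R$ is a field of characteristic zero. For each primitive class $\beta$, fix a knot whose diagram is a small generic perturbation of the geodesic of $\beta$. Let $X(\beta^k)$ be the result of threading $X_k$ along this knot. Fix a total order on conjugacy classes, and for a multiloop $c$ let
\begin{equation*}
X_c=\prod_{\beta^k\in c}X(\beta^k)
\end{equation*}
be the ordered product.

\begin{corollary}\label{X basis}
We have $X_c\equiv\big(\prod_{\beta^k\in c}k\big)L_c\pmod{F_{\|c\|-1}}$. Consequently the $X_c$ form a basis of $\Sk(\Sigma)$, and those with $\|c\|\leq n$ form a basis of $F_n$.
\end{corollary}

\begin{proof}
Draw the factors that lie along the same geodesic in parallel annuli. Then $X_c$ is a sum of $\prod k$ diagrams, each with multiloop $c$ and with $\|c\|$ crossings. Now apply Proposition \ref{reduction} and Corollary \ref{L basis}.
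\end{proof}

\section{The center of the skein algebra}

\subsection{Central power sums}

We call a class $\beta^k$ \textit{active} if $\beta$ is not peripheral and $[k]\neq0$. The last condition says that $s^{2k}\neq1$. A multiloop is active if all of its members are. Let $Z_0$ be the subalgebra generated by the $X(\beta^k)$ for which $\beta^k$ is not active. We will prove the following, which gives Theorem \ref{intro main}.

\begin{theorem}\label{main theorem}
The subalgebra $Z_0$ is central and is a polynomial algebra on its generators. As a $Z_0$-module, $\Sk(\Sigma)$ is free on the elements $X_b$ with $b$ an active multiloop. For every ideal $\mathfrak a\subset Z_0$, the center of $\Sk(\Sigma)/\mathfrak a\Sk(\Sigma)$ is $Z_0/\mathfrak a$. In particular, $Z_0$ is the center of $\Sk(\Sigma)$.
\end{theorem}

For the sphere and the disk we have $\Sk(\Sigma)=\R$. For the annulus the theorem follows from \cite{Tur88}, since $X_k=kA_k$ modulo products of the $A_i$ with $i<k$. We assume from now on that $\Sigma$ is a torus or is hyperbolic.

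A peripheral skein can be pushed into a collar of the boundary, so it is central. If $[k]=0$, then any strand can be passed through $X(\beta^k)$ by Theorem \ref{Morton}, so $X(\beta^k)$ is central. Together with Corollary \ref{X basis}, this proves the first two sentences of Theorem \ref{main theorem}. The third is proved in Propositions \ref{hyperbolic} and \ref{torus}.

\subsection{The commutator with a knot}

Suppose that $\Sigma$ is hyperbolic, so that $\pi$ acts on $\Hyp$. Let $\alpha\in\pi$ be primitive, and let $b$ be a multiloop with no member along the geodesic of $\alpha$. The crossings of the geodesic of $\alpha$ with that of a member $\beta^k$ of $b$ correspond to the $\langle\alpha\rangle$-orbits of lifts $\ell$ of $\beta$ that cross the axis of $\alpha$. Let $h_\ell$ denote the conjugate of $\beta^k$ with axis $\ell$.

\begin{lemma}\label{commutator}
We have
\begin{equation*}
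X(\alpha)X_b-X_bX(\alpha)=\sum_{\beta^k\in b}\ \sum_{\ell}\pm z[k]^2D_{\beta^k,\ell},
\end{equation*}
where members of $b$ are counted with multiplicity, $\ell$ runs over the crossings, and the sign is determined by the direction of the crossing. Let $b'$ be obtained from $b$ by removing one copy of $\beta^k$. Then $D_{\beta^k,\ell}$ is a sum of $\prod_{\gamma^m\in b'}m$ diagrams. Each of them represents the classes $h_\ell\alpha\cup b'$ and has
\begin{equation*}
\|\alpha\cup b\|-2k+1
\end{equation*}
crossings.
\end{lemma}

\begin{proof}
Write $X(\alpha)X_b$ as a sum of diagrams with $\|\alpha\cup b\|$ crossings, as in Corollary \ref{X basis}. Move the knot $\alpha$ from the top to the bottom, one crossing of geodesics at a time, using Theorem \ref{Morton}. Replacing the pattern $X_k$ by a spiral splices $\beta^k$ into $\alpha$. It removes the $k$ crossings of $\alpha$ with the cable at that place and the $k-1$ crossings of the pattern. Elsewhere the spiral consists of $k$ parallel strands, so all other crossings remain.
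\end{proof}

\subsection{Spiraling geodesics}

We now construct the knots that will be used as tests. Let $\lambda_1,\dots,\lambda_n$ be distinct unoriented primitive closed geodesics, none of them peripheral, and let $\Lambda$ be their union. Choose primitive elements $\beta_j\in\pi$ representing them. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$.

\begin{proposition}\label{spiral}
For every $K\geq1$ there is a family of elements $\alpha_M\in\pi$, indexed by $M\in\mathbb N^n$, with the following properties whenever all entries of $M$ are sufficiently large.
\begin{enumerate}
\item The element $\alpha_M$ is primitive and not peripheral, and its geodesic is not one of the $\lambda_i$.
\item For every $j$ and every multiloop $c$ lying along $\Lambda$,
\begin{equation*}
\|\alpha_M\cup\beta_j\cup c\|\leq\|\alpha_{M+e_j}\cup c\|+1.
\end{equation*}
\item Fix $j$ and $1\leq k\leq K$. Consider the conjugates $h$ of the elements $\beta_i^m$, with $1\leq i\leq n$ and $1\leq|m|\leq K$, whose axes cross the axis of $\alpha_M$. Up to conjugation by $\langle\alpha_M\rangle$, exactly one of them has $h\alpha_M$ conjugate to $\alpha_{M+ke_j}$. This $h$ is a conjugate of $\beta_j^k$.
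\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell_j$ be the oriented axis of $\beta_j$, with repelling and attracting endpoints $\beta_j^-$ and $\beta_j^+$. Let $H_j$ be the half-plane on its left. Indices are taken modulo $n$. Let $C$ be an upper bound for the translation lengths of the $\beta_i^m$ with $|m|\leq K$.

If two hyperbolic isometries have translation lengths $2a$ and $2a'$, and their axes are at distance $d>0$, then half of the trace of their product has absolute value
\begin{equation*}
|\cosh a\cosh a'\pm\cosh d\,\sinh a\sinh a'|.
\end{equation*}
Translation lengths in $\pi$ are bounded below. We can therefore fix $R>C$ such that a product of two nontrivial elements of $\pi$, whose axes are more than $R$ apart, has translation length greater than $C$.

Since $\beta_j$ is not peripheral, the limit set of $\pi$ has points on both sides of $\ell_j$. Pairs of fixed points are dense among pairs of limit points. So some element of $\pi$ has its attracting point on the left of $\ell_j$ and its repelling point on the right of $\ell_{j+1}$. A high power $g_j$ of this element satisfies
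\begin{equation*}
g_jH_{j+1}\subset H_j\qquad\text{and}\qquad d(\ell_j,g_j\ell_{j+1})>R.
\end{equation*}
We define
\begin{equation*}
\alpha_M=\beta_1^{M_1}g_1\,\beta_2^{M_2}g_2\cdots\beta_n^{M_n}g_n.
\end{equation*}
The lines $\ell_1$, $\beta_1^{M_1}g_1\ell_2$, $\beta_1^{M_1}g_1\beta_2^{M_2}g_2\ell_3,\dots$ and their translates under $\alpha_M$ bound a nested sequence of half-planes. We call these lines the \textit{chain}. The axis of $\alpha_M$ crosses all of them, in order.

\emph{The limit.} Below, $M\to\infty$ means that all entries of $M$ tend to infinity. Let $\tau_j$ be the geodesic from $\beta_j^-$ to $g_j\beta_{j+1}^+$. By north--south dynamics, the axis of the cyclic conjugate $g_j\beta_{j+1}^{M_{j+1}}\cdots\beta_j^{M_j}$ of $\alpha_M$ converges to $\tau_j$. This uses only that $g_i\beta_{i+1}^+\neq\beta_i^-$ for all $i$, and so it applies to any product of this form.

The points where that axis crosses $\ell_j$ and $g_j\ell_{j+1}$ tend to the two ends of $\tau_j$. Since $\tau_j$ is asymptotic to these lines, convexity shows that the segment between the two points becomes uniformly $C^1$-close to a segment of $\tau_j$. These $n$ segments make up one period of the geodesic of $\alpha_M$. In particular,
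\begin{equation}\label{limits}
\text{every limit of lifts of the $\alpha_M$ is a translate of some $\tau_i$ or $\ell_i$.}
\end{equation}

The projection of $\tau_j$ to $\Sigma$ consists of a compact piece and two tails that spiral onto $\lambda_j$ and $\lambda_{j+1}$. Distinct lifts of $\Lambda$ are uniformly separated in the projectivized tangent bundle. Hence there is $\epsilon>0$ such that the only lifts of $\Lambda$ which come within $\epsilon$ of $\tau_j$ in that bundle are $\ell_j$ and $g_j\ell_{j+1}$. It follows that, as $M\to\infty$, the chain crosses the axis of $\alpha_M$ at angles tending to $0$, while all other lifts of $\Lambda$ that cross it do so at angles bounded away from $0$.

Thus for large $M$ the chain is determined by the axis. A root of $\alpha_M$ preserves the chain, and must shift it by a multiple of $n$ because the $\lambda_i$ are distinct. So $\alpha_M$ is primitive. Its geodesic crosses $\Lambda$ and its length tends to infinity, which proves (1).

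On a line of the chain that covers $\lambda_j$, consider the feet of the common perpendiculars to its two neighbors. Their signed distance is $M_j$ times the length of $\lambda_j$, plus a constant. Hence
\begin{equation}\label{distinct}
\text{for large $M$, the conjugacy class of $\alpha_M$ determines $M$.}
\end{equation}

\emph{Proof of (2).} Near a generic point of $\lambda_j$, the union of $\Lambda$ with the projections of the $\tau_i$ consists of an arc of $\lambda_j$, the successive turns of one tail on its left, and the successive turns of another tail on its right. Join two consecutive turns of one tail by a short transverse arc whose interior misses this union.

By the uniform approximation above, a nearby arc joins two strands of the geodesic of $\alpha_{M+e_j}$, and its interior misses both that geodesic and $\Lambda$. The two strands point in the same direction, and the path from the first to the second runs once around $\beta_j$. The same holds in a standard diagram of $\alpha_{M+e_j}\cup c$ that is close enough to the geodesics. Push the two strands together along the arc, and replace them by a crossing. This adds one crossing and splits the component into two loops, of classes $\beta_j$ and $\alpha_M$. Now (2) follows from the first assertion of Proposition \ref{reduction}.

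\emph{Proof of (3).} Suppose first that the axis of $h$ belongs to the chain. For each $i$ there is one $\langle\alpha_M\rangle$-orbit of such lines, and $h\alpha_M$ is conjugate to $\alpha_{M+me_i}$. By (\ref{distinct}), this is conjugate to $\alpha_{M+ke_j}$ exactly when $(i,m)=(j,k)$.

It remains to exclude the other axes. Suppose that along a sequence $M\to\infty$ there is an element $h$ whose axis $\ell$ is not in the chain, and such that $h\alpha_M$ is conjugate to $\alpha_{M+ke_j}$. The crossing angle is bounded away from $0$. After conjugating and passing to a subsequence, we are in one of two cases.

In the first case, the crossing point moves out along a tail spiraling onto some $\lambda_i$. Translating by powers of $\beta_i$, we may assume that $h$ is constant and that $\ell$ crosses $\ell_i$. Then $h\alpha_M$ is conjugate to the word obtained from $\alpha_M$ by replacing $\beta_i^{M_i}$ with $\beta_i^{M'}h\beta_i^{M''}$, where $M'+M''=M_i$ and both $M'$ and $M''$ tend to infinity. In this case we set $\ell'=\ell_i$ and $\beta'=\beta_i$.

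In the second case, the crossing point stays near a compact part of some $\tau_i$. We may assume that $h$ is constant and that $\ell$ crosses $\tau_i$. Then $h\alpha_M$ is conjugate to the word obtained by replacing $g_i$ with $hg_i$. In this case we set $\ell'=g_i\ell_{i+1}$ and $\beta'=g_i\beta_{i+1}g_i^{-1}$.

In both cases $\ell$ separates $\beta_i^-$ from the attracting endpoint $\beta'^+$ of $\ell'$. As $h$ preserves the two sides of $\ell$, we have $h\beta'^+\neq\beta_i^-$. The geodesic from $\beta_i^-$ to $h\beta'^+$ is therefore a limit of lifts of $h\alpha_M$, that is, of $\alpha_{M+ke_j}$. By (\ref{limits}) it is either $\ell_i$ or $\beta_i^a\tau_i$ for some $a\in\mathbb Z$. Axes in $\pi$ that share an endpoint coincide, so
\begin{equation}\label{alternative}
h\ell'=\ell_i\qquad\text{or}\qquad h\ell'=\beta_i^ag_i\ell_{i+1}.
\end{equation}

Note that if $\ell$ crosses $\ell_i$, then $h^{\pm1}\ell_i\neq\ell_i$ and $d(\ell_i,h^{\pm1}\ell_i)\leq C<R$. In the first case this contradicts both alternatives in (\ref{alternative}).

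In the second case, suppose that $h\ell'=\ell_i$, so that $h\beta'^+=\beta_i^+$. Then $\ell$ separates the endpoints of $\ell_i$, and we get $d(\ell_i,\ell')<R$, which is false. So the other alternative holds, and $h=\beta_i^a\beta'^{\,a'}$ for some $a'\in\mathbb Z$. If $a$ and $a'$ are both nonzero, then $h$ has translation length greater than $C$ by the choice of $R$. If one of them is zero, then $\ell$ is $\ell_i$ or $\ell'$, and neither of these crosses $\tau_i$. This contradiction proves (3).
\end{proof}

\subsection{The center for hyperbolic surfaces}

\begin{proposition}\label{hyperbolic}
If $\Sigma$ has negative Euler characteristic, then the center of $\Sk(\Sigma)/\mathfrak a\Sk(\Sigma)$ is $Z_0/\mathfrak a$.
\end{proposition}

\begin{proof}
Suppose that $x$ is a central element outside $Z_0/\mathfrak a$. After subtracting its constant term, we can write
\begin{equation*}
x=\sum_{b\in S}x_bX_b,
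\end{equation*}
where $S$ is a nonempty finite set of nonempty active multiloops and each $x_b\in Z_0/\mathfrak a$ is nonzero. Let $\lambda_1,\dots,\lambda_n$ be the unoriented geodesics along which the members of these multiloops lie, and let $K$ be the largest exponent that occurs. Apply Proposition \ref{spiral}, take $M$ large, and put $\alpha=\alpha_M$.

Among all pairs consisting of a multiloop $b\in S$ and a member $\beta^k$ of $b$, choose one for which
\begin{equation*}
\nu=\|\alpha\cup b\|-2k+1
\end{equation*}
is as large as possible. We have $\beta=\beta_j^{\pm1}$ for some $j$. Inverting all the $\beta_i$ and all the $\alpha_M$ preserves the conclusions of Proposition \ref{spiral}, and it does not change any of the numbers $\|\alpha\cup b\|$. So we may assume that $\beta=\beta_j$. Let $b'$ be $b$ with one copy of $\beta^k$ removed, and set
\begin{equation*}
c=\alpha_{M+ke_j}\cup b'.
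\end{equation*}
This multiloop is active by Proposition \ref{spiral}(1). Applying Proposition \ref{spiral}(2) a total of $k$ times and then using (\ref{norm}), we find
\begin{equation*}
\|c\|\geq\|\alpha\cup\underbrace{\beta\cup\dots\cup\beta}_{k}\cup\, b'\|-k=\|\alpha\cup b\|-(k-1)-k=\nu.
\end{equation*}
By Lemma \ref{commutator} and Proposition \ref{spiral}(3), the multiloop $c$ has a diagram with $\nu$ crossings. Therefore $\|c\|=\nu$.

Let $\phi:\Sk(\Sigma)\to Z_0$ be the $Z_0$-linear map that takes the coefficient of $X_c$ in the basis indexed by active multiloops. For any multiloop $c'$, we have $\phi(X_{c'})=0$ unless the active members of $c'$ form $c$. In that case $\|c'\|\geq\nu$. So $\phi$ vanishes on $F_{\nu-1}$ by Corollary \ref{X basis}. By Proposition \ref{reduction}, it also vanishes on every diagram with at most $\nu$ crossings, unless the active members of its multiloop form $c$.

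Now expand the commutator of $X(\alpha)$ with $X_{b_1}$, for any $b_1\in S$, using Lemma \ref{commutator}. By the maximality of $\nu$, every diagram that appears has at most $\nu$ crossings. Such a diagram represents the classes $h_\ell\alpha\cup b_1'$, where $b_1'$ lies along $\Lambda$. If $\phi$ does not vanish on it, then $h_\ell\alpha$ must be conjugate to $\alpha_{M+ke_j}$, and $b_1'=b'$. By Proposition \ref{spiral}(3), the member removed from $b_1$ is $\beta^k$, so that $b_1=b$, and the crossing $\ell$ is uniquely determined.

For this crossing, $D_{\beta^k,\ell}$ is a sum of $\prod_{\gamma^m\in b'}m$ diagrams, each congruent to $L_c$ modulo $F_{\nu-1}$. Since $\alpha_{M+ke_j}$ is primitive, Corollary \ref{X basis} gives $\phi(D_{\beta^k,\ell})=1$. If $\beta^k$ occurs $r$ times in $b$, then there are $r$ such terms, all with the same sign. We conclude that in $Z_0/\mathfrak a$,
\begin{equation*}
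0=\phi\big(X(\alpha)x-xX(\alpha)\big)=\pm r\,z\,[k]^2\,x_b.
\end{equation*}
The class $\beta^k$ is active and the characteristic is zero, so $rz[k]^2$ is invertible. Thus $x_b=0$, which is a contradiction.
\end{proof}

\subsection{The center for the torus}

Suppose that $\Sigma$ is the torus. Conjugacy classes are now vectors $u\in\mathbb Z^2$. Let $d(u)$ be the greatest common divisor of the coordinates of $u$, so that $u\neq0$ is active exactly when $[d(u)]\neq0$.

Morton and Samuelson proved that, with the quantum integers inverted, the elements $P_u=X(u)/[d(u)]$ satisfy
\begin{equation*}
P_uP_y-P_yP_u=(s^m-s^{-m})P_{u+y},\qquad m=\det(u,y),
\end{equation*}
for a suitable orientation convention \cite{MS17}. The right side is zero when $m=0$. Equivalently,
\begin{equation}\label{MS relation}
X(u)X(y)-X(y)X(u)=[d(u)]\,[d(y)]\,\frac{s^m-s^{-m}}{[d(u+y)]}\,X(u+y).
\end{equation}
The fraction is a Laurent polynomial in $s$, because $d(u+y)$ divides $m$. Since $\Sk(\Sigma)$ is free over $\mathcal U$, relation (\ref{MS relation}) holds over every $\R$.

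\begin{proposition}\label{torus}
If $\Sigma$ is the torus, then the center of $\Sk(\Sigma)/\mathfrak a\Sk(\Sigma)$ is $Z_0/\mathfrak a$.
\end{proposition}

\begin{proof}
Filter the quotient by the degree in the active generators. By (\ref{MS relation}), the associated graded algebra is the polynomial algebra over $Z_0/\mathfrak a$ on these generators. The commutator with $X(y)$ induces a derivation of degree zero on it.

Suppose that a central element has a leading form $f$ of positive degree, and let $X(u)$ be a variable that occurs in $f$. Choose $y$ with $\det(u,y)=d(u)$. Then $y$ and $u+y$ are primitive. After adding a large multiple of $u$ to $y$, we may assume that $X(u+y)$ does not occur in $f$. The coefficient of $X(u+y)$ in the image of $f$ under the derivation is then
\begin{equation*}
\pm z\,[d(u)]^2\,\frac{\partial f}{\partial X(u)}.
\end{equation*}
This is nonzero in characteristic zero, which contradicts centrality.
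\end{proof}

This completes the proof of Theorem \ref{main theorem}.

\begin{remark}
The hypothesis on the characteristic is needed. In characteristic $p$, the leading coefficient of $X_c$ in Corollary \ref{X basis} can vanish, and the power sums no longer give a basis. We do not determine the center in that case.
\end{remark}

\begin{thebibliography}{dGS97}

\bibitem[Ais96]{Ais96}
A.~K. Aiston, \emph{Skein theoretic idempotents of Hecke algebras and quantum group invariants}, Ph.D. thesis, University of Liverpool, 1996.

\bibitem[BH24]{BH24}
F.~Bonahon and V.~Higgins, \emph{Central elements in the $SL_d$-skein algebra of a surface}, Math. Z. \textbf{308} (2024).

\bibitem[BW16]{BW16}
F.~Bonahon and H.~Wong, \emph{Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations}, Invent. Math. \textbf{204} (2016), 195--243.

\bibitem[Cha10]{Cha10}
M.~Chas, \emph{Minimal intersection of curves on surfaces}, Geom. Dedicata \textbf{144} (2010), 25--60.

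\bibitem[dGS97]{dGS97}
M.~de Graaf and A.~Schrijver, \emph{Making curves minimally crossing by Reidemeister moves}, J. Combin. Theory Ser. B \textbf{70} (1997), 134--156.

\bibitem[Eti06]{Eti06}
P.~Etingof, \emph{Casimirs of the Goldman Lie algebra of a closed surface}, Int. Math. Res. Not. (2006).

\bibitem[FKL19]{FKL19}
C.~Frohman, J.~Kania-Bartoszynska, and T.~L\^e, \emph{Unicity for representations of the Kauffman bracket skein algebra}, Invent. Math. \textbf{215} (2019), 609--650.

\bibitem[Gol86]{Gol86}
W.~M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

\bibitem[GP93]{GP93}
M.~Geck and G.~Pfeiffer, \emph{On the irreducible characters of Hecke algebras}, Adv. Math. \textbf{102} (1993), 79--94.

\bibitem[HS94]{HS94}
J.~Hass and P.~Scott, \emph{Shortening curves on surfaces}, Topology \textbf{33} (1994), 25--43.

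\bibitem[Kab16]{Kab16}
A.~Kabiraj, \emph{Center of the Goldman Lie algebra}, Algebr. Geom. Topol. \textbf{16} (2016), 2839--2849.

\bibitem[KM26]{KM26}
Ya.~Kononov and A.~Morozov, \emph{What a knot sees at a root of unity}, arXiv:2610.08242.

\bibitem[KW24]{KW24}
H.~K. Kim and Z.~Wang, \emph{The Unicity Theorem and the center of the $SL_3$-skein algebra}, preprint, 2024.

\bibitem[Mor02]{Mor02}
H.~R. Morton, \emph{Power sums and Homfly skein theory}, Geom. Topol. Monogr. \textbf{4} (2002), 235--244.

\bibitem[MS17]{MS17}
H.~Morton and P.~Samuelson, \emph{The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra}, Duke Math. J. \textbf{166} (2017), 801--854.

\bibitem[Prz92]{Prz92}
J.~H. Przytycki, \emph{Skein module of links in a handlebody}, Topology '90, de Gruyter, Berlin, 1992, 315--342.

\bibitem[PS19]{PS19}
J.~H. Przytycki and A.~S. Sikora, \emph{Skein algebras of surfaces}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1309--1332.

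\bibitem[Tur88]{Tur88}
V.~G. Turaev, \emph{The Conway and Kauffman modules of a solid torus}, Zap. Nauchn. Sem. LOMI \textbf{167} (1988), 79--89.

\bibitem[Tur91]{Tur91}
V.~G. Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{24} (1991), 635--704.

\end{thebibliography}

\end{document}
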